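\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{T}}
\newcommand{\Trtil}{\operatorname{\tilde{T}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\vb}{\bar{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\tilde{w}}

\begin{document}

\title[Trees of varieties in positive characteristic]{Trees of varieties over local fields of positive characteristic}
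\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reductions of the integral points of a variety over a local field form a tree. Over $\bbQ_p$, Halupczok proposed a combinatorial description of these trees and proved it for curves and for subsets of the plane. We study the same question over $\bbF_q((t))$. For a curve, his description holds exactly when no rational branch has multiplicity divisible by $p$. A larger class, the trees of finite rank, covers all curves and all semi-algebraic subsets of the plane over every non-archimedean local field. In particular, Serre's Poincar\'e series of a curve is rational in every characteristic. In higher dimension no description by finite data exists: we construct a family of $7$-dimensional varieties, parametrized by $\bbF_q[[t]]$, whose trees are pairwise non-isomorphic.
\end{abstract}

\maketitle

\section{Introduction and results}

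Let $K$ be a non-archimedean local field with valuation ring $\cO$, uniformizer $t$ and residue field $\bbF_q$ of characteristic $p$. For $X\subset K^n$, the balls $y+t^\lambda\cO^n\subset\cO^n$ which meet $X$ form a tree $\Tr(X)$. Similarly, a scheme $V$ of finite type over $\cO$ has a tree $\Tr(V)$, whose nodes at depth $\lambda$ are the points of $V(\cO/t^\lambda)$ that lift to $V(\cO)$. It has a second tree $\Trtil(V)$, in which all points of $V(\cO/t^\lambda)$ are allowed. Counting nodes by depth gives the Poincar\'e series of Serre and of Igusa, respectively. For $K=\bbQ_p$ both are rational; see \cite{Den}, and \cite{Bol} for curves.

Halupczok \cite{H1} introduced a combinatorial class of ``trees of level $d$'' and conjectured that a definable set of dimension $d$ over $\bbQ_p$ has such a tree. His main theorems prove this for subsets of $\bbQ_p^2$ and for sets of dimension at most $1$. In \cite{H2} he obtained all dimensions when $p$ is large compared with the defining formula; for related results in residue characteristic $0$, see \cite{BWH}. In \cite[Section~7.2]{H1} he expressed the hope that trees of varieties can be described even over fields whose model theory is not understood.

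The basic example of such a field is $\bbF_q((t))$, with $p$ fixed. Here Puiseux expansions and cell decomposition, on which \cite{H1} rests, are unavailable, and even the rationality of Igusa's series is open in general \cite{Clu2}. We show that the hope is justified in the two cases treated in \cite{H1}, and that it fails in higher dimension.

In Section~\ref{sect:rank} we define \emph{trees of finite rank}. Like trees of level $d$, they are built recursively from finitely many data in Presburger arithmetic, and their Poincar\'e series are rational. Semi-algebraic sets are defined in Subsection~\ref{sub:pres}; in characteristic $0$ they are exactly the definable sets.

\begin{thm}\label{thm:main}
Over any non-archimedean local field $K$, the following trees have finite rank:
\begin{enumerate}
\item[(a)] $\Tr(X)$, where $X\subset K^n$ is the image under a polynomial map of a semi-algebraic subset of an algebraic curve;
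\item[(b)] $\Tr(X)$, where $X\subset K^2$ is semi-algebraic;
\item[(c)] $\Trtil(V)$, where $V$ is a closed subscheme of $\bbA^2_\cO$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rat}
The Poincar\'e series of these trees are rational. If $V$ is any scheme of finite type over $\cO$ whose generic fiber has dimension at most $1$, then $\Tr(V)$ has finite rank, and Serre's Poincar\'e series of $V$ is rational.
\end{cor}

Parts (a) and (b) carry Theorems~1.6 and~1.5 of \cite{H1} over to all local fields, with a larger class of trees. The next result shows that the class has to be enlarged, and says exactly for which curves. A \emph{rational branch} of a reduced curve $V\subset\bbA^n_K$ is a $K$-point of its normalization. It has a parametrization $\gamma(s)$ by convergent power series over $K$. Its \emph{center} is $\gamma(0)$, and its \emph{multiplicity} is the order of $\gamma-\gamma(0)$.

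\begin{thm}\label{thm:level}
Let $V\subset\bbA^n_K$ be a reduced closed curve. If the multiplicity of every rational branch with center in $\cO^n$ is non-zero in $K$, then $\Tr(V(K))$ is of level $1$. Otherwise it is not of level $d$ for any $d$.
\end{thm}

One would now expect all varieties to have trees of finite rank, or at least trees in some class described by finite data. This is false.

\begin{thm}\label{thm:wild}
Let $K=\bbF_q((t))$. There is an affine scheme of finite type over $\bbF_q[t][A]$ whose fibers $V_\alpha$ at $A=\alpha\in\cO$ have the following properties.
\begin{enumerate}
\item The generic fiber of $V_\alpha$ has dimension $7$.
\item If $\Tr(V_\alpha)\cong\Tr(V_\beta)$, then $\alpha=\beta$.
\item No $\Tr(V_\alpha)$ has finite rank.
\end{enumerate}
\end{thm}

Thus no countable class of trees contains the trees of all varieties over $\bbF_q[[t]]$, and a single algebraic family contains continuum many isometry types. We do not settle dimensions $2$ to $6$ in general.

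Section~\ref{sect:notation} fixes notation, and Section~\ref{sect:first} contains an example and the proof of Theorem~\ref{thm:level}. Trees of finite rank are introduced in Section~\ref{sect:rank}. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and Theorem~\ref{thm:wild} in Section~\ref{sect:wild}. We end with some open questions. Numbered references to \cite{H1} are to the arXiv version.

\section{Notation}\label{sect:notation}

\subsection{Valuations}

Let $C$ be an algebraic closure of $K$, with valuation ring $\cO_C$ and valuation $v$ normalized by $v(t)=1$. For a tuple, $v$ is the minimum over the coordinates. For $r\in\bbQ$, we write $y\equiv y'\bmod t^r$ if $v(y-y')\ge r$. As in \cite{H1}, $y\approx_N y'$ means $v(y-y')\ge v(y)+N$. We put
\[
\vb(y):=\max_{a\in K}v(y-a)\qquad(y\in C).
\]
Then $\vb$ only depends on $y$ modulo $K$, satisfies the ultrametric inequality, and $\vb(ay)=v(a)+\vb(y)$ for $a\in K$.

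A \emph{ball of depth $\lambda$} is a set $y+t^\lambda\cO^n\subset K^n$. A \emph{disc of radius $\rho\in\bbQ$} is a set $\{w\in C\mid v(w-w_0)\ge\rho\}$. ``Small'' always means ``of sufficiently large valuation''.

\begin{lem}\label{lem:net}
For all $e,N\ge1$, the elements of $\cO_C$ of degree at most $e$ over $K$ lie in finitely many classes modulo $t^N$.
\end{lem}
\begin{proof}
Their minimal polynomials lie in finitely many classes modulo $t^{eN}$. If $f\equiv g \bmod t^{eN}$ are monic of degree at most $e$, then each root of $f$ in $\cO_C$ is congruent modulo $t^N$ to a root of $g$.
\end{proof}

\subsection{Presburger sets and $t$-sums}\label{sub:pres}

A \emph{Presburger set} is a subset of $\bbZ^m$ definable in $(\bbZ,+,<)$. \emph{Presburger functions} may take values in $\frac1k\bbZ\cup\{\infty\}$ for some $k$. We use two standard facts. If $A\subset\bbZ^m\times\bbN$ is Presburger, then $\#\{\nu<\lambda\mid(\kappa,\nu)\in A\}$ is a Presburger function of $(\kappa,\lambda)$, by cell decomposition \cite{Clu1}. Every Presburger subset of $\bbN^m$ is a finite disjoint union of sets $a+\bbN a_1+\dots+\bbN a_k$ with linearly independent $a_i\in\bbN^m$ \cite{GS,ES}.

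A function $M\to C$ on a Presburger set is a \emph{$t$-sum} if, on each part of a finite Presburger partition of $M$, it is a finite sum $\sum_i c_it^{\ell_i(\kappa)}$ with $c_i\in C$ and Presburger functions $\ell_i$ to $\bbZ$. The $t$-sums on $M$ form a ring.

\begin{lem}\label{lem:tsum}
Let $f$ be a $t$-sum. Then $v\circ f$ is a Presburger function. Moreover, there is a $t$-sum $f^\flat$ such that $f-f^\flat$ takes values in $K$ and $v(f^\flat)=\vb(f)$.
\end{lem}
\begin{proof}
Partition $M$ according to the order of the numbers $v(c_i)+\ell_i(\kappa)$. Where they are distinct, $v(f)$ is their minimum. Where two of them agree, the corresponding $\ell_i-\ell_j$ is constant, so two terms can be merged and we use induction.

Let $L/K$ be a finite extension containing the $c_i$. It has a $K$-basis $\theta_0=1,\theta_1,\dots$ with $v(\sum a_j\theta_j)=\min v(a_j\theta_j)$ for all $a_j\in K$. We get $f^\flat$ by deleting the $\theta_0$-component of each $c_i$.
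\end{proof}

For $y\in K^\times$ let $\rv_N(y):=(v(y),\,yt^{-v(y)}\bmod t^N)$, and let $\rv_N(0):=\infty$. A set $X\subset K^n$ is \emph{semi-algebraic} if, for some $N$ and finitely many polynomials $f_k$ over $K$, membership of $y$ in $X$ is a Presburger condition on the tuple $(\rv_N(f_k(y)))_k$. (The finite part of $\rv_N$ is coded by integers.) In characteristic $0$ these are the definable sets, by quantifier elimination \cite{PR}. By Lemma~\ref{lem:tsum}, if $y\in K$ and $y\approx_N f(\kappa)$ for a $t$-sum $f$, then $\rv_N(y)$ is given by a Presburger function of $\kappa$.

\subsection{Power series}

Let $R$ be the ring of power series in $w$ which converge near $0$ and have coefficients in some finite extension of $K$. For $f\in R$, let $f^\circ$ be its monomial of lowest order, with $0^\circ=0$. On tuples, $^\circ$ and $^\flat$ act coordinatewise. Given $N$, we have $f(w)\approx_N f^\circ(\wt)$ whenever $w$ is small and $w\approx_N\wt$.

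The Hasse derivatives $f^{[h]}$ are defined by $f(w+\delta)=\sum_h f^{[h]}(w)\delta^h$. If $f$ is not constant, then for small $w\ne0$ and all $h\ge1$,
\begin{equation}\label{eq:hasse}
v(f^{[h]}(w))+h\,v(w)\ge v(f(w)-f(0)),
\end{equation}
with equality for $h=\ord(f-f(0))$. This is clear from $w^hf^{[h]}(w)=\sum_k\binom kh a_kw^k$, where $f=\sum a_kw^k$.

\begin{lem}\label{lem:disc}
Let $f\in R$ satisfy $\ord(f-f(0))\le e$, and let $N\ge1$. Let $w_0\neq0$ be small, and let $D$ be the disc around $w_0$ of radius $\rho=v(w_0)+\theta$, where $\theta\ge N$.
\begin{enumerate}
\item $f(D)$ is a disc of radius $r=\min_{h\ge1}\big(v(f^{[h]}(w_0))+h\rho\big)$. The minimum is attained for some $h\le e$, and $\theta\le r-v(f(w_0)-f(0))\le e\theta$.
\item If $\wt\approx_N w_0$ and $v(\delta)\ge\rho$, then
\[
f(w_0+\delta)\equiv f(w_0)+\sum_{h=1}^e(f^{[h]})^\circ(\wt)\,\delta^h \mod t^{r+N}.
\]
\end{enumerate}
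\end{lem}
\begin{proof}
The description of $f(D)$ follows from Weierstrass preparation. The bounds on $r$ follow from \eqref{eq:hasse}, which also shows that the terms with $h>e$ have valuation at least $r+\theta$. This gives (2) as well.
\end{proof}

\section{First computations}\label{sect:first}

Trees of level $d$ over $K$ are defined as in \cite[Section~4.1]{H1}, with $\Tr(\cO)$ in place of $\Tr(\bbZ_p)$. Recall that a tree of level $0$ is a finite tree with finitely many infinite paths attached. A tree of level $d+1$ has such a tree as its skeleton, and each skeleton node carries a side branch. A side branch is a finite tree, taken from a finite list, with trees $\Tr(\cO)\times\tree'$ attached to its leaves. The trees $\tree'$ have level $d$ and vary in a piecewise linear way with the depth.

\subsection{Example: a wild cusp}\label{sub:cusp}

Let $K=\bbF_q((t))$, and let $X$ be the curve $y^p=x^{p+1}$, parametrized by $\gamma(s)=(s^p,s^{p+1})$. If $v(s)=v(s')=k\ge0$ and $v(s-s')=\rho$, then
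\[
v(\gamma(s)-\gamma(s'))=\min\{p\rho,\;pk+\rho\}.
\]
So $q-1$ subtrees leave the path to the origin at depth $pk$. In each of them, a node of depth $\lambda$ has $q$ children if $p\mid\lambda$ or $(p-1)\lambda\ge p^2k$, and one child otherwise. These subtrees look like the tree of the set of $p$-th powers over a range of depths which grows with $k$. A finite tree at the start of a side branch cannot account for this.

\subsection{Curves of level $1$}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Put $X=V(K)$ and consider a point of $\cO^n$, without loss $0$. A $K$-point of a regular curve is smooth, and the $K$-points of a projective curve form a compact set. Hence near $0$, and away from $0$ itself, $X$ is the union of the images of the rational branches with center $0$.

Suppose first that the product $M$ of their multiplicities is non-zero in $K$, and put $\mu=2v(M)+1$. Fix $a\in\cO^n$ with $v(a)=0$, say $v(a_1)=0$. Consider the balls $B_\kappa=t^\kappa(a+t^\mu\cO^n)$ for $\kappa=\kappa_1+M\nu$, with $\kappa_1$ fixed and $\nu$ large. For $y$ in the first projection $H_\kappa$ of $B_\kappa$, put $z=t^\nu(y/t^\kappa a_1)^{1/M}$, where the root is taken in $1+t^{v(M)+1}\cO$. Then $y=t^{\kappa_1}a_1z^M$.

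A branch of multiplicity $m$ can only meet $B_\kappa$ if its first coordinate has order $m$. As $m\neq0$ in $K$, we may then reparametrize it so that this coordinate is $cs^m$. The solutions in $K$ of $cs^m=y$ are $s=s_0z^{M/m}$, where $s_0\in K$ and $cs_0^m=t^{\kappa_1}a_1$. So the relevant part of $X$ over $H_\kappa$ consists of the graphs of finitely many functions
\[
g=\tau y+\sum_{h>M}g_hz^h\qquad(\tau,g_h\in K^{n-1}),
\]
whose coefficients do not depend on $\nu$. For large $\nu$, such a graph lies in $B_\kappa$ if $a_1\tau\equiv(a_2,\dots,a_n)\bmod t^\mu$, and misses $B_\kappa$ otherwise. In the first case $g$ is $1$-Lipschitz in $y$, because
\[
v\big(g_h(z^h-z'^h)\big)\ge v(y-y')+v(g_h)+(h-M)\nu-\kappa_1-v(M).
\]
For two such functions, $v(g-g')$ is constant on $H_\kappa$ and linear in $\nu$. It follows that $X\cap B_\kappa$ is isometric to the product of $H_\kappa$ with a finite set in which the valuations of differences are linear in $\nu$. So its tree is $\Tr(\cO)\times\tree'(\kappa)$, where $\tree'$ is a family of level $0$ for large $\nu$.

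The path to $0$, with these side branches, is therefore a tree of level $1$ from some depth on. Compactness of $\cO^n$ now shows that $\Tr(X)$ has level $1$, as in \cite[Lemma~6.6]{H1}.

Suppose next that some branch with center $0$ has multiplicity zero in $K$, and that $\Tr(X)$ has level $d$. Let $N(\kappa,\lambda)$ be the number of nodes of depth $\lambda$ which leave the path to $0$ at depth $\kappa$. There is a $\mu$ such that
\begin{equation}\label{eq:div}
q^{\lambda-\kappa-\mu}\text{ divides }N(\kappa,\lambda)\qquad\text{for large }\kappa\text{ and }\lambda\ge\kappa+\mu.
\end{equation}
Indeed, if the path stays in the skeleton, this follows from the shape of side branches. Otherwise the path enters a tree $\Tr(\cO)\times\tree'$, in which the subtree below every node again has this form.

For each branch write $\gamma=cs^m+\dots$ and $\gamma'=c's^{m'-1}+\dots$, with non-zero vectors $c,c'$. Here $\gamma'\ne0$, since a component with a smooth $K$-point is generically smooth. We have $m'\ge m$, with equality if and only if $m\ne0$ in $K$.

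For large $\kappa$, the set $X\cap\{v=\kappa\}$ is the disjoint union of the images of the spheres $v(s)=(\kappa-v(c))/m$. On such a sphere $\gamma$ is injective and multiplies small distances by $|\gamma'(s)|$. Hence for $\lambda\gg\kappa$,
\[
q^{\kappa-\lambda}N(\kappa,\lambda)=(1-q^{-1})\sum_{\gamma:\ \kappa\equiv v(c)\bmod m}q^{\,\kappa-v(c')-m'(\kappa-v(c))/m}.
\]
Let $\kappa$ run through a class modulo the product of the multiplicities in which a branch with $m'>m$ contributes. Then the right hand side is positive and strictly decreasing. By \eqref{eq:div} it lies in $q^{-\mu}\bbZ$, a contradiction.
\end{proof}

\section{Trees of finite rank}\label{sect:rank}

\subsection{Definition}

The example suggests replacing the paths of a skeleton by trees whose branching only depends on the depth.

\begin{defn}
Let $M$ be a Presburger set. A \emph{datum of rank $\le r$ on $M$} consists of
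\begin{itemize}
\item a bounded Presburger function $b\colon M\times\bbN\to\bbN$, and
\item a finite list of data of rank $\le r-1$ on Presburger sets $M_i\subset M\times\bbN$; the list is empty if $r=0$.
\end{itemize}
It defines trees $\tree(\kappa)$ for $\kappa\in M$, as follows. The \emph{trunk} is the rooted tree in which each node of depth $\nu$ has $b(\kappa,\nu)$ children. For each $i$ with $(\kappa,\nu)\in M_i$, every trunk node of depth $\nu$ gets one more child. This child is the root of a copy of the \emph{side tree} $\tree_i(\kappa,\nu)$ defined by the $i$-th datum.

A tree has \emph{finite rank} if it is empty or isomorphic to the tree of a datum on the one-point set.
\end{defn}

The cusp in Subsection~\ref{sub:cusp} has a tree of rank $\le1$. Finite rank is preserved by passing to the subtree below a node, and by attaching trees of finite rank to a finite tree. It is also preserved by the product with $\Tr(\cO)$: at every stage, multiply $b$ by $q$ and list each side tree $q$ times. Hence trees of level $d$ have finite rank.

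A node has \emph{address} $(\nu_0,i_1,\nu_1,\dots,i_k,\nu_k)$ if it is reached by going $\nu_0$ steps down the trunk, entering the $i_1$-th side tree, going $\nu_1$ steps down its trunk, and so on. There are finitely many possibilities for $(i_1,\dots,i_k)$. For each of them, the occurring tuples $(\nu_0,\dots,\nu_k)$ form a Presburger set. We call a set of nodes \emph{definable} if it is given by a Presburger condition on addresses.

\subsection{First properties}

\begin{lem}\label{lem:prune}
In the tree of a datum, the nodes of a definable set together with their ancestors form a tree of finite rank.
\end{lem}
\begin{proof}
Whether a node with one address has a descendant with another address is a Presburger condition on the two addresses. So the subtree in question is definable. To get a datum for it, set $b$ to zero where the next trunk node is missing, and shrink the sets $M_i$ to the side trees whose root is present.
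\end{proof}

\begin{prop}\label{prop:rat}
The Poincar\'e series of a tree of finite rank is rational.
\end{prop}
\begin{proof}
Fix $(i_1,\dots,i_k)$ and an occurring address. Let $n_c$ be the number of trunk steps along the way at which the function $b$ has the value $c\ge1$. This is a Presburger function of $\nu=(\nu_0,\dots,\nu_k)$. There are $\prod_cc^{n_c}$ nodes with this address, and their depth is $k+\sum_j\nu_j$.

Write the Presburger set of all tuples $(\nu,(n_c)_c)$ as a disjoint union of sets $a+\bbN a_1+\dots+\bbN a_l$ with independent $a_j$. Since $\sum n_c=\sum\nu_j$, each $a_j$ has a non-zero $\nu$-part. So each of these sets contributes a monomial times a product of geometric series.
\end{proof}

The next lemma will be used to show that certain trees do not have finite rank.

\begin{lem}\label{lem:chain}
Let $\tree$ have rank $\le r$. In the space of infinite paths of $\tree$, there is no chain of non-empty $\operatorname{Aut}(\tree)$-invariant sets $Z_0\supset\dots\supset Z_{r+1}$ in which each $Z_{i+1}$ lies in the closure of $Z_i\setminus Z_{i+1}$.
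\end{lem}
\begin{proof}
An infinite path enters at most $r$ side trees, and then stays in one trunk. Two paths staying in the same trunk are conjugate under $\operatorname{Aut}(\tree)$. Given a path in $Z_{i+1}$, there is a path in $Z_i\setminus Z_{i+1}$ which enters its final trunk. That path cannot stay there, so it enters more side trees. Doing this $r+1$ times gives a contradiction.
\end{proof}

\section{The main proof}\label{sect:proof}

\subsection{Idea of proof}

By compactness of $\cO^n$, it is enough to describe the tree near each point, say near $0$. Over $C$, we parametrize all relevant branches by one variable $w$, so that a ball $B$ corresponds to a disc $D$ in the $w$-line. To decide whether $B$ meets $X$, we have to know whether certain series $\beta(w)$ take a value in $K$ on $D$. So we record the position of the discs $\beta(D)$ in $C/K$.

Once $\beta(D)$ is far from $K$ compared with its size, the leading part of that position stays the same on all smaller discs. Among the series for which this has not yet happened, take one of least order, and divide the others by it. The remainders have smaller order, so their positions are already known. This expresses all positions in terms of a single one, and allows us to compute the record of each child of $B$ from the record of $B$. The record changes a bounded number of times along any path, which gives finite rank.

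The division procedure is in the spirit of MacLane's key polynomials \cite{Mac}. The radii of the discs $\beta(D)$ are instances of the profile functions studied by Temkin \cite{Tem}.

\subsection{Division of power series}

\begin{lem}\label{lem:euclid}
Every finite set of non-zero elements of $R$ vanishing at $0$ is contained in a list $\beta_1,\dots,\beta_m\in R\setminus\{0\}$ of non-increasing orders with the following properties. If $\ord\beta_j=0$, then $\beta_j(0)\notin K$. If $i<j$ and $\ord\beta_j>0$, then one of the following holds:
\begin{enumerate}
\item[(E1)] $\beta_i=G(\beta_j)$ for a convergent power series $G$ over $K$;
\item[(E2)] $\beta_i=G(\beta_j)+\beta_j^k\beta_l$ for some $l>j$, some $k\ge0$ and some polynomial $G$ over $K$ of degree at most $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\beta,z\in R$ be non-zero and vanish at $0$. We divide $\beta$ by $z$ by constructing equations $\beta=G_k(z)+z^ku_k$ with $u_k(0)=0$, starting from $G_0=0$ and $u_0=\beta$. If $\ord u_k<\ord z$, we stop with remainder $u_k$. Otherwise let $c_{k+1}=(u_k/z)(0)$. If $c_{k+1}\notin K$, we stop with remainder $u_k/z$ and exponent $k+1$. If $c_{k+1}\in K$, we put $u_{k+1}=u_k/z-c_{k+1}$ and $G_{k+1}=G_k+c_{k+1}T^{k+1}$.

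If this never stops, then $\beta=G(z)$ for $G=\sum c_kT^k$. To see that $G$ converges, let $\nu$ be the Gauss valuation of a small disc around $0$ on which $z$ has no further zeros. Then $\nu(u_{k+1})$ and $v(c_{k+1})$ are at least $\nu(u_k)-\nu(z)$, so $v(c_k)\ge\nu(\beta)-k\nu(z)$.

Now let $d$ run downwards from the largest order in the given set to $1$. At step $d$, divide each element of order at least $d$ by each element of order $d$, and add the remainders to the set. They have order less than $d$. Finally, sort the resulting finite set by order.
\end{proof}

\subsection{Sheets}\label{sub:sheets}

We treat the three cases of Theorem~\ref{thm:main} together. In case (b), let the $f_k$ be the non-zero polynomials defining $X$. In case (c), let them be non-zero generators in $\cO[y_1,y_2]$ of the ideal of $V$. In both cases put $f=\prod f_k$. In cases (a) and (b), let $N_0\ge1$ be the precision $N$ used in the definition of the semi-algebraic set; in case (c) let $N_0=1$. Put $X_1=X$ in case (a), $X_1=X\cap\{f=0\}$ in case (b), and $X_1=\emptyset$ in case (c).

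Up to a finite set, $X_1$ is the image of a subset of $W(K)$, where $W$ is a regular projective curve over $K$ with a rational map to $\bbA^n$. We may assume that each component of $W$ has a $K$-point, and that the map is non-constant on it. As $W(K)$ is compact, points of $X_1$ near $0$ come from neighborhoods of the finitely many $K$-points above $0$. At each of these, choose a local parameter $s$ and let $\gamma(s)$ be the expansion of the map. A rational function on $W$ has the same $\rv_{N_0}$ as its leading monomial for small $s$. So we get:
\begin{enumerate}
\item[(S0)] A small $y\neq0$ lies in $X_1$ if and only if $y=\gamma(s)$ for one of these $\gamma$ and some small $s\in K^\times$ for which $\rv_{N_0}(s)$ satisfies a certain Presburger condition $A_\gamma$.
\end{enumerate}

Let $(Y_\nu)$ be the normalizations of the components of $W_C$ and, in cases (b) and (c), the smooth projective models of the components of $\{f=0\}\subset\bbA^2_C$. They come with non-constant rational maps $\phi_\nu$ to $\bbA^n$. A \emph{branch} is a point of some $Y_\nu$ which is mapped to $0$, together with a local parameter $s$ and the expansion $\gamma(s)$ of $\phi_\nu$. For the branches in (S0), we keep the parameter already chosen.

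The residue field of $C$ is infinite. So there is a linear form $\xi$ with coefficients in $\cO_C$ such that $v(\xi(c))=v(c)$ for any prescribed finite set of vectors $c\in C^n\setminus\{0\}$. We prescribe the following vectors:
\begin{itemize}
\item lifts to $\cO^n$ of the non-zero elements of $\bbF_q^n$, so that $v(\xi(y))=v(y)$ for all $y\in K^n$;
\item for each $\nu$, a non-zero difference of two values of $\phi_\nu$, so that $\xi\circ\phi_\nu$ is not constant;
\item for each branch, the lowest coefficient vector of each non-zero $\gamma^{[h]}$, where $h\ge1$ is at most the largest order of a non-zero coordinate of $\gamma$;
\item in cases (b) and (c), the asymptotic directions of $\{f=0\}$.
\end{itemize}
In cases (b) and (c), choose a linear form $\zeta$ such that $(\xi,\zeta)\in\operatorname{GL}_2(\cO_C)$. Then each $f_k$, as a polynomial in $\zeta$ over $C[\xi]$, has constant leading coefficient.

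View each $C(Y_\nu)$ as an extension of $C(x)$ via $x=\xi\circ\phi_\nu$. Let $Y$ be the smooth projective curve whose function field is a finite normal extension of $C(x)$ into which all of these embed. Fix a point $P\in Y$ with $x(P)=0$ and a local parameter $w$ at $P$. Rational functions on $Y$ which are regular at $P$ are then elements of $R$.

A \emph{sheet} is a morphism $\sigma\colon Y\to Y_\nu$ over $\bbP^1$ such that $\sigma(P)$ is a branch. There are finitely many sheets. Put $s_\sigma=s\circ\sigma\in R$ and $\phi_\sigma=\gamma(s_\sigma)\in R^n$, so that $\xi(\phi_\sigma)=x$. The sheets have the following properties.
\begin{enumerate}
\item[(S1)] If $\gamma$ is a branch and $s,w$ are small with $\xi(\gamma(s))=x(w)$, then $s=s_\sigma(w)$ for some sheet $\sigma$ of that branch.
\item[(S2)] In cases (b) and (c), there are $c_k\in C^\times$ and $m_{k\sigma}\in\bbN$ such that for all small $y\in C^2$ and $w$ with $\xi(y)=x(w)$,
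\[
f_k(y)\approx_{N_0}c_k\prod_\sigma\zeta(\phi_\sigma(w)-y)^{m_{k\sigma}}.
\]
\item[(S3)] Let $D$ be a disc as in Lemma~\ref{lem:disc}, and let $\lambda$ be the radius of $x(D)$. Then $\phi_\sigma$ is constant modulo $t^\lambda$ on $D$.
\end{enumerate}
Indeed, $\operatorname{Aut}(Y/\bbP^1)$ is transitive on fibers. So any point of $Y_\nu$ is the image of any point of $Y$ with the same value of $x$ under some morphism over $\bbP^1$. Together with continuity this gives (S1).

For (S2), note that the roots of $f_k$ over $C(x)$ are functions $\zeta\circ\phi_\nu\circ\sigma$, and are integral over $C[x]$. Those which vanish at $P$ come from sheets. The others contribute factors which are constant up to $\approx_{N_0}$.

Finally, the choice of $\xi$ gives $v(\xi(\gamma^{[h]}(s)))=v(\gamma^{[h]}(s))$ for small $s$ and the $h$ listed above. So (S3) follows from Lemma~\ref{lem:disc}(1), applied to $\gamma$ on the disc $s_\sigma(D)$.

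\subsection{States}

Apply Lemma~\ref{lem:euclid} to the $s_\sigma$ and the non-zero coordinates of the $\phi_\sigma$, and fix one equation (E1) or (E2) for each relevant pair $i<j$. Choose $e\ge1$ bounding $\ord x$, the orders of the non-zero series $\beta_i-\beta_i(0)$, and the exponents $k$ in (E2). Put
\[
N_i=(2e+2)^iN_0,\qquad N=N_{m+1},\qquad \mu=eN.
\]
Thus $N_l\ge(e+1)N_j+e$ for $l>j$, and $N\ge2N_m$. From now on we work in $t^{k_0}\cO^n$, where $k_0$ is so large that all statements about small elements apply. This is possible because they concern finitely many series and precisions, all determined by the data just fixed.

A ball $B\subset t^{k_0}\cO^n$ of depth $\lambda$ is \emph{deep} if $\lambda\ge v(y)+\mu$ for $y\in B$. A \emph{marking} of $B$ is a disc $D$ of small non-zero elements $w$, of radius $\rho\ge v(w)+N$, with $x(D)=\xi(B)+t^\lambda\cO_C$. We write $r_i$ for the radius of $\beta_i(D)$, with $r_i=\infty$ if $\beta_i$ is constant.

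\begin{defn}
A \emph{state} is a tuple $S=(\wt,(\eps_i)_{i\le m},(\pi_\sigma)_\sigma)$ with $\wt,\eps_i\in C$, $\pi_\sigma\in C^n$ and $v(\eps_i)=\vb(\eps_i)$. Let $(B,D)$ be a marked ball of depth $\lambda$. A non-zero entry $\eps_i$ is \emph{far} if $v(\eps_i)+N_i\le r_i$, and $\pi_\sigma$ is \emph{far} if $v(\pi_\sigma)+N_0\le\lambda$. The state is \emph{terminal} if all $\pi_\sigma$ are far. It \emph{describes} $(B,D)$ if the following hold for all $w\in D$ and $y\in B$.
\begin{enumerate}
\item[(D1)] $w\approx_N\wt$.
\item[(D2)] $v(\phi_\sigma(w)-y-\pi_\sigma)\ge\min\{\lambda,\,v(\pi_\sigma)+N_0\}$, and $\pi_\sigma=0$ or $v(\pi_\sigma)<\lambda$.
\item[(D3)] Unless $S$ is terminal, $\vb(\beta_i(w)-\eps_i)\ge\min\{r_i,\,v(\eps_i)+N_i\}$, and $\eps_i=0$ or $v(\eps_i)<r_i$.
\end{enumerate}
\end{defn}

Under (D3), $\eps_i=0$ if and only if $\beta_i(D)$ meets $K$. Otherwise $\vb(\beta_i(w))=v(\eps_i)$ for all $w\in D$. In particular, $\eps_i$ is far whenever $\ord\beta_i=0$. Similarly, if $\pi_\sigma\ne0$ then $v(\phi_\sigma(w)-y)=v(\pi_\sigma)$.

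By Lemma~\ref{lem:disc}, $\rho$ and the $r_i$ are Presburger functions of $v(\wt)$ and $\lambda$. If $\lambda$ grows by $1$, then $\rho$ grows by an amount in $[1/e,1]$, and each finite $r_i$ grows by an amount in $[1/e,e]$.

Terminal states have \emph{height} $0$. The height of any other state is a sum over its entries. An entry $\eps_i$ contributes $eN_i+1$ if it is zero, and
\[
\max\{0,\ \lceil e\,(v(\eps_i)+N_i-r_i)\rceil\}
\]
otherwise. The contribution of $\pi_\sigma$ is defined in the same way, with $N_0$ and $\lambda$ in place of $N_i$ and $r_i$. So the far entries are those which contribute $0$, and the height of a describing state is bounded.

A \emph{family of states} consists of a Presburger set $M$, a state $S(\kappa)$ whose entries are $t$-sums on $M$, and a Presburger function $\lambda(\kappa)$. It \emph{describes} $(B,D)$ at $\kappa$ if $B$ has depth $\lambda(\kappa)$ and $S(\kappa)$ describes $(B,D)$. By Lemma~\ref{lem:tsum}, all case distinctions and choices in the next two proofs are Presburger conditions on $\kappa$. We therefore treat them as constant, and omit $\kappa$ from the notation.

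\subsection{From a ball to its children}

The key step is to find a point of $D$ at which the values of the $\beta_i$ modulo $K$ are known more precisely than (D3) provides.

\begin{lem}\label{lem:base}
For each family of states there are $t$-sums $\eps_i^+$ with the following property. If the family describes $(B,D)$ at $\kappa$ and is not terminal there, then there is a $w_0\in D$ such that
\[
\vb(\beta_i(w_0)-\eps_i^+)\ge r_i+e\qquad\text{whenever $\eps_i$ is not far}.
\]
The degree of $w_0$ over $K$ is bounded in terms of the family.
\end{lem}

\begin{proof}
If all $\eps_i$ are far, take any $w_0\in D$ with $x(w_0)\in\xi(B)$. Otherwise let $j$ be maximal such that $\eps:=\eps_j$ is not far. By (D3) there are $w_0\in D$ and $b\in K$ with
\[
z:=\beta_j(w_0)=b+\eps.
\]
In both cases, $w_0$ is a root of a Weierstrass polynomial of degree at most $e$ over a fixed finite extension of $K$.

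Put $\eps_j^+=\eps$ and $\theta=r_j-v(z)$. Then $\theta\ge N$ by Lemma~\ref{lem:disc}, and $v(\eps)>r_j-N_j$. Hence $b\approx_{N-N_j}z$. Now let $i<j$ be such that $\eps_i$ is not far.

\emph{Case (E1).} Put $\Psi_h=G^{[h]}(\beta_j)\in R$. Since $G(b)\in K$, expanding $G(z-\eps)$ gives
\[
\beta_i(w_0)\in K-\sum_{h\ge1}\Psi_h(w_0)(-\eps)^h.
\]
Lemma~\ref{lem:disc}, applied to $G$ on $\beta_j(D)$, gives $v(\Psi_h(w_0))+hr_j\ge r_i$ and $r_i\le v(G(z))+e\theta$. So the terms with $h\le e$ have valuation at least $r_i-eN_j$. By \eqref{eq:hasse}, those with $h>e$ have valuation at least
\[
v(G(z))+(e+1)(\theta-N_j)\ge r_i+N-(e+1)N_j\ge r_i+e.
\]
As $\Psi_h(w_0)\approx_N\Psi_h^\circ(\wt)$ for $h\le e$, we can take $\eps_i^+=-\sum_{h=1}^e\Psi_h^\circ(\wt)(-\eps)^h$.

\emph{Case (E2).} Since $l>j$, the entry $\eps_l$ is far. So $\beta_l(w_0)=a+\eta$ with $a\in K$ and $\eta\approx_{N_l}\eps_l$. Consider the polynomial
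\[
H(T)=G(T)+\beta_l(w_0)T^k,
\]
of degree at most $e$. We have $H(z)=\beta_i(w_0)$ and $H(b)\in K+b^k\eta$. Moreover $H^{[h]}(z)=\Psi_h(w_0)$, where $\Psi_h=G^{[h]}(\beta_j)+\binom kh\beta_j^{k-h}\beta_l\in R$ for $h\le k$, and $\Psi_h=0$ for $h>k$. Hence
\begin{equation}\label{eq:expand}
\beta_i(w_0)\in K+b^k\eta-\sum_{h=1}^e\Psi_h(w_0)(-\eps)^h.
\end{equation}
We have to exclude cancellation between large terms in this expression. Put
\[
\nu=v(b^k\eta)=\vb(b^k\eta)=k\,v(z)+v(\eps_l),\qquad r'=\min_{1\le h\le e}\big(v(\Psi_h(w_0))+hr_j\big).
\]
Then $r'$ is the radius of $H(\beta_j(D))$, or $\infty$ if $H$ is constant. For $w\in D$,
\[
H(\beta_j(w))-H(z)=\beta_i(w)-\beta_i(w_0)-\beta_j(w)^k\big(\beta_l(w)-\beta_l(w_0)\big).
\]
As $r_l\ge v(\eps_l)+N_l$, this gives $r'\ge\min\{r_i,\,\nu+N_l\}$.

Each term of the sum in \eqref{eq:expand} has valuation at least $r'-eN_j$. Also $\vb(\beta_i(w_0))>r_i-N_i$, because $\eps_i$ is not far. Therefore
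\[
\nu\ge\min\{r_i-N_i,\ r'-eN_j\}\ge\min\{r_i-eN_j,\ \nu+N_l-eN_j\}.
\]
Since $N_l>eN_j$, we obtain $\nu\ge r_i-eN_j$, and then $r'\ge r_i$.

So every term in \eqref{eq:expand} has valuation at least $r_i-eN_j$. Replacing $b$, $\eta$ and $\Psi_h(w_0)$ by $\beta_j^\circ(\wt)$, $\eps_l$ and $\Psi_h^\circ(\wt)$ preserves each term up to $\approx_{N_l}$. As $N_l-eN_j\ge e$, we can take
\[
\eps_i^+=\beta_j^\circ(\wt)^k\eps_l-\sum_{h=1}^e\Psi_h^\circ(\wt)(-\eps)^h.\qedhere
\]
\end{proof}

Fix a set $I\subset\cO^n$ of representatives of $\bbF_q^n$.

\begin{lem}\label{lem:child}
For each family $(S,\lambda)$ there are families $(S_c,\lambda+1)$, $c\in I$, with the following property. If $S$ describes $(B,D)$ at $\kappa$, then the children of $B$ can be indexed as $B_c$ and given markings $D_c\subset D$ in such a way that $S_c$ describes $(B_c,D_c)$. The height does not increase, and it decreases if $S_c\ne S$.
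\end{lem}

\begin{proof}
If $S$ is terminal, take $S_c=S$ and any markings inside $D$. Otherwise take $w_0$ and $\eps_i^+$ from Lemma~\ref{lem:base}, and fix a sheet $\sigma$ for which $\pi_\sigma$ is not far. For $g\in R$ or $g\in R^n$, write
\[
\Delta_g(\delta)=\sum_{h=1}^e(g^{[h]})^\circ(\wt)\delta^h.
\]

\emph{The children.} Let $\beta_i$ be a coordinate of $\phi_\sigma$. Then $r_i\ge\lambda$ by (S3), and $\vb(\beta_i(w_0))>\lambda-N_0$ by (D2). If $\eps_i$ is not far, then $\vb(\beta_i(w_0)-\eps_i^+)\ge\lambda+1$. If it is far, then $\vb(\beta_i(w_0)-\eps_i)\ge v(\eps_i)+N_i\ge\lambda+1$. So there are a tuple $\eps^+$ of $t$-sums and a point $a\in K^n$ with
\[
\phi_\sigma(w_0)\equiv a+\eps^+\mod t^{\lambda+1}.
\]
By (D2), $y-a\equiv\eps^+-\pi_\sigma\bmod t^\lambda$ for $y\in B$. Hence $u:=(\eps^+-\pi_\sigma)^\flat$ has valuation at least $\lambda$, and $y_0:=a+\eps^+-\pi_\sigma-u$ lies in $B$. Put $B_c=y_0+t^\lambda c+t^{\lambda+1}\cO^n$. By Lemma~\ref{lem:disc}(2), for $y\in B_c$ and $v(\delta)\ge\rho$ we have
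\begin{equation}\label{eq:pos}
\phi_\sigma(w_0+\delta)-y\equiv\pi_\sigma':=\pi_\sigma+u-t^\lambda c+\Delta_{\phi_\sigma}(\delta)\mod t^{\lambda+1}.
\end{equation}

\emph{The markings.} There is a $w_1\in D$ with $x(w_1)\in\xi(B_c)$, and the degree of $w_1-w_0$ over $K$ is bounded. By Lemma~\ref{lem:net}, there is a finite set $\Lambda\subset\cO_C$, depending only on the family, such that $w_1-w_0\equiv\delta\bmod t^{\rho+1}$ for some $\delta\in t^{\lfloor\rho\rfloor}\Lambda$. By \eqref{eq:pos}, this $\delta$ satisfies
\[
v(\delta)\ge\rho\quad\text{and}\quad v(\xi(\pi'_\sigma))\ge\lambda+1.
\]
For each element of $\Lambda$, these are Presburger conditions on $\kappa$. Let $\delta$ be the first element of $t^{\lfloor\rho\rfloor}\Lambda$ satisfying them, for a fixed ordering of $\Lambda$. (If there is none, then $S$ describes nothing at $\kappa$, and we take $\delta=0$.) Then $\delta$ is a $t$-sum, and $x(w_0+\delta)\in\xi(B_c)+t^{\lambda+1}\cO_C$. So the disc $D_c$ around $w_0+\delta$ of the appropriate radius is a marking of $B_c$. Let $r_i'$ be the radius of $\beta_i(D_c)$.

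\emph{The states.} We keep $\wt$ and all far entries. For these, (D1)--(D3) are inherited by $(B_c,D_c)$. The other entries are replaced by
\[
\pi'_\tau=\pi'_\sigma+(\phi_\tau-\phi_\sigma)^\circ(\wt),\qquad
\eps_i'=\big(\eps_i^++\Delta_{\beta_i}(\delta)\big)^\flat.
\]
If $\pi_\tau$ is not far, then $\phi_\tau-\phi_\sigma$ has valuation greater than $\lambda-N_0$ on $D$. So there it agrees with $(\phi_\tau-\phi_\sigma)^\circ(\wt)$ modulo $t^{\lambda+1}$. Together with \eqref{eq:pos} and (S3), this gives $\phi_\tau(w)-y\equiv\pi'_\tau\bmod t^{\lambda+1}$ for $w\in D_c$ and $y\in B_c$. Likewise, Lemmas~\ref{lem:base} and~\ref{lem:disc}(2) and the bound $r_i'\le r_i+e$ give $\vb(\beta_i(w)-\eps_i')\ge r_i'$ for $w\in D_c$.

Finally, replace $\pi'_\tau$ by $0$ if $v(\pi'_\tau)\ge\lambda+1$, and $\eps_i'$ by $0$ if $v(\eps_i')\ge r_i'$. The resulting state $S_c$ describes $(B_c,D_c)$.

\emph{The height.} A far entry is unchanged and remains far. A zero entry either remains zero or contributes less than before. Any other entry keeps its valuation, while the corresponding $r_i$ or $\lambda$ grows by at least $1/e$; so its contribution decreases. This proves the last assertion.
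\end{proof}

\subsection{The tree of all balls}

\begin{prop}\label{prop:all}
The tree of all balls in $t^{k_0}\cO^n$ can be identified with the tree of a datum in such a way that the following holds. The deep balls form a definable set. Each deep ball has a marking and a describing state whose entries are $t$-sums of its address. Each other ball has a center which is a $t$-sum of its address.
\end{prop}

\begin{proof}
We first prove the following by induction on $h$. For each family $(S,\lambda)$ on $M$, there is a datum of rank $\le h$ on $M$, with states which are $t$-sums of $\kappa$ and the address, having this property: if $S(\kappa)$ describes $(B,D)$ and has height at most $h$, then $\tree(\kappa)$ can be identified with the tree of sub-balls of $B$, and the states describe these balls for suitable markings.

Apply Lemma~\ref{lem:child} to the family $(S(\kappa),\lambda(\kappa)+\nu)$ on $M\times\bbN$. Put
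\[
b(\kappa,\nu)=\#\{c\in I\mid S_c(\kappa,\nu)=S(\kappa)\},
\]
and give the state $S(\kappa)$ to all trunk nodes. If $h>0$, then for each $c$ we apply the induction hypothesis for $h-1$ to $S_c$ on the Presburger set $\{S_c\ne S\}$. This gives the $c$-th side tree. If $h=0$, no side trees are needed. Lemma~\ref{lem:child} then constructs the identification, one depth at a time.

Next we describe the maximal deep balls. They are the balls $B=t^k(a+t^\mu\cO^n)$, where $k\ge k_0$ and $a$ runs through a finite set of vectors with $v(a)=0$. Fix $a$. As $x^\circ$ is a monomial, there is a $t$-sum $\wt(k)$ with $x^\circ(\wt)=t^k\xi(a)$. Then $x(\wt)\approx_\mu t^k\xi(a)$. By Lemma~\ref{lem:disc}, $B$ is marked by a disc $D$ around $\wt$ with $N\le\rho-v(\wt)\le\mu$.

If $\ord\beta_i>0$, then $r_i\le v(\beta_i(\wt))+e\mu$. So $\beta_i^\circ(\wt)\in\beta_i(D)$, because $k_0$ is large. If $\ord\beta_i=0$, then $\beta_i$ is close to $\beta_i^\circ=\beta_i(0)$ on all of $D$. Hence we get a family describing $(B,D)$ by putting
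\[
\eps_i=\beta_i^\circ(\wt)^\flat,\qquad\pi_\sigma=\phi_\sigma^\circ(\wt)-t^ka,
\]
and replacing entries by $0$ where (D2) and (D3) require it.

Now take the path of balls $t^k\cO^n$ as the outermost trunk. The finitely many balls between $t^k\cO^n$ and the maximal deep balls of valuation $k$ are taken as trunks with a single node. Their centers are of the form $t^ka$. Below the maximal deep balls, use the data constructed above.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the part of the tree inside $t^{k_0}\cO^n$ has finite rank. This suffices. Indeed, by translation the same then holds for a ball around every point of $\cO^n$, and $\cO^n$ is a finite disjoint union of such balls. We use Proposition~\ref{prop:all} and Lemma~\ref{lem:prune}.

(a) We claim that a deep ball $B$ meets $X_1$ if and only if there is a sheet $\sigma$ of one of the branches $\gamma$ in (S0) such that:
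\begin{itemize}
\item $\pi_\sigma=0$;
\item the entry $\eps_i$ belonging to $\beta_i=s_\sigma$ is zero;
\item the elements $s\in K$ with $s\approx_{N_0}s_\sigma^\circ(\wt)$ satisfy $A_\gamma$.
\end{itemize}
Suppose that these conditions hold. Then $s=s_\sigma(w)\in K$ for some $w\in D$, and $\gamma(s)=\phi_\sigma(w)$ lies in $B\cap X_1$. Conversely, let $y=\gamma(s)\in B\cap X_1$ be as in (S0), and choose $w\in D$ with $x(w)=\xi(y)$. By (S1), $s=s_\sigma(w)$ for some sheet $\sigma$. Then (D2) forces $\pi_\sigma=0$, (D3) forces $\eps_i=0$, and the third condition holds by (D1).

So the deep balls meeting $X_1$ form a definable set. Add the balls containing $0$ if $0\in X$. Every non-zero point lies in a deep ball. In case (a), the tree of $X$ therefore consists of the nodes of this set and their ancestors.

(b) Let $B$ be a ball with terminal state. For $y\in B$, choose $w\in D$ with $x(w)=\xi(y)$. Then $\xi(\phi_\sigma(w)-y)=0$, so $\zeta(\phi_\sigma(w)-y)$ has the same valuation as $\phi_\sigma(w)-y$. By (D2) and (S2),
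\[
f_k(y)\approx_{N_0}c_k\prod_\sigma\zeta(\pi_\sigma)^{m_{k\sigma}}.
\]
Hence $B$ is contained in $X$ or disjoint from $X$, and which case occurs is a Presburger condition on the address.

A point $y\neq0$ with $f(y)\ne0$ has positive distance from the zero set of $f$ in $C^2$. So all sufficiently small balls around it have terminal states. Thus it is enough to add the terminal balls contained in $X$ to the definable set from (a).

(c) A ball $B$ of depth $\lambda$ belongs to $\Trtil(V)$ if and only if $v(f_k(y))\ge\lambda$ for all $k$. Here $y$ can be any point of $B+t^\lambda\cO_C^2$, since the $f_k$ have integral coefficients. If $B$ is not deep, this is a Presburger condition on the address by Lemma~\ref{lem:tsum}. If $B$ is deep, then (S2) and (D2) show that the minimum of $v(f_k)$ on $B+t^\lambda\cO_C^2$ is
\[
v(c_k)+\sum_\sigma m_{k\sigma}\min\{\lambda,v(\pi_\sigma)\}.
\]
So the condition is again Presburger.
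\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rat}]
Rationality follows from Proposition~\ref{prop:rat}. If $V$ is affine, then $\Tr(V)$ is covered by Theorem~\ref{thm:main}(a). In general, an $\cO$-point of $V$ factors through every open subscheme which contains its reduction. So the subtree below each of the finitely many children of the root is also the subtree below a node in the tree of an affine open subscheme.
\end{proof}

\section{Varieties whose trees admit no finite description}\label{sect:wild}

In this section $K=\bbF_q((t))$. We first construct finitely many closed subsets of $\cO$ from which a smaller copy of the same configuration can be recovered, using only Boolean operations and closure. The copy has a shifted parameter, so iterating reveals the parameter digit by digit. We then make these sets visible in the tree of a variety.

Three variables will suffice because $p$-th powers provide pairing functions. This device is familiar from relation algebra \cite{TG}.

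\subsection{A configuration which reproduces itself}

Put $Q=p^2$ and $F(z)=z^Q$. For $u=(u_0,u_1,u_2)\in\cO^3$ and $s\in\cO$, put
\[
g(u,s)=u_0^Q+s^Q\big(t\,u_1^Q+t^2u_2^Q+t^3\big).
\]
The elements $1,t,t^2,t^3$ are linearly independent over $F(K)$. So $g(u,s)$ determines $u_0$ and $s$, and it determines $u$ if $s\ne0$. It lies in $F(\cO)$ if and only if $s=0$.

For a closed set $S\subset\cO^3$, let $G(S)=g(S\times\cO)$, and let $\pi(S)$ be the projection of $S$ to the coordinate $u_0$. Both are closed. For closed sets $S_1,\dots,S_k$ we have
\begin{equation}\label{eq:derive}
F\big(\pi(S_1\cap\dots\cap S_k)\big)=F(\cO)\cap\overline{\big(G(S_1)\cap\dots\cap G(S_k)\big)\setminus F(\cO)}.
\end{equation}
Indeed, the set under the bar is $g\big(\bigcap S_i\times(\cO\setminus\{0\})\big)$, and its closure is $G(\bigcap S_i)$.

Consider the following closed subsets of $\cO^2$:
\begin{align*}
R_i&=\{(g(u,s),u_i)\mid u\in\cO^3,\ s\in\cO\}\qquad(i=0,1,2),\\
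R_3&=\{(z^Q,z)\mid z\in\cO\},\\
L_c&=\{(z,tz+c)\mid z\in\cO\}\qquad(c\in\bbF_q).
\end{align*}
For any one of them, say $E$, and for distinct $a,b\in\{0,1,2\}$, put $E^{ab}=\{u\in\cO^3\mid(u_a,u_b)\in E\}$. For $\alpha\in\cO$, put $A_\alpha=\{u\in\cO^3\mid u_2=\alpha\}$. Let $\mathcal C_\alpha$ be the finite list consisting of
\[
F(\cO),\qquad\text{all the sets }G(E^{ab}),\qquad G(A_\alpha).
\]

\begin{prop}\label{prop:rigid}
Let $h$ be a homeomorphism of $\cO$ which maps each member of $\mathcal C_\alpha$ onto the corresponding member of $\mathcal C_\beta$. Then $\alpha=\beta$, and $h$ preserves $F^n(\cO)$ for every $n$.
\end{prop}

\begin{proof}
Write $\alpha=t\alpha'+c$ with $c\in\bbF_q$. We have
\begin{align*}
F(\cO)&=\pi(R_3^{01}),\\
G(E^{ab})&=\pi(R_a^{01}\cap R_b^{02}\cap E^{12}),\\
G(A_{\alpha'})&=\pi(R_2^{01}\cap L_c^{12}\cap A_\alpha).
\end{align*}
The first and third equations are immediate. The right hand side of the second consists of the elements $z=g(u,s)=g(u',s')$ with $(u_a,u'_b)\in E$. So it contains $G(E^{ab})$. For the converse, note that $u=u'$ if $s\neq0$. If $s=0$, then $u_0=u_0'$. As $a\ne b$, there is a $u''$ with $u''_0=u_0$, $u''_a=u_a$ and $u''_b=u'_b$. Then $z=g(u'',0)\in G(E^{ab})$.

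Since $h$ preserves $F(\cO)$, the map $h_1=F^{-1}hF$ is a homeomorphism of $\cO$. Let each of $S_1,\dots,S_k$ be one of the sets $E^{ab}$ or $A_\alpha$. By \eqref{eq:derive}, $h_1$ maps $\pi(\bigcap S_i)$ onto the corresponding set with $\beta$ in place of $\alpha$.

The set $\pi(L_c^{12}\cap A_\beta)$ is non-empty if and only if $\beta\equiv c\bmod t$. Hence $\beta=t\beta'+c$ for some $\beta'\in\cO$. By the three equations above, $h_1$ maps $\mathcal C_{\alpha'}$ to $\mathcal C_{\beta'}$. By induction on $n$, we get $\alpha\equiv\beta\bmod t^n$ and $h(F^n(\cO))=F^n(\cO)$ for all $n$.
\end{proof}

\subsection{Making the configuration visible}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $E_0=\cO$, and let $E_1,\dots,E_J$ be the members of $\mathcal C_\alpha$. Each $E_j$ has the form $\psi_j(\cO^6)$ for a polynomial $\psi_j$ with coefficients in $\bbF_q[t][A]$, evaluated at $A=\alpha$. For $G(E^{ab})$, we need at most four variables for $E$, one for the third coordinate, and one for $s$.

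We use the well-known conic $u'^2-u'=tu^2$. All its $K$-points are integral, by parity of valuations. By Hensel's lemma, every $u\in\cO$ occurs in such a point. Choose $k>\deg\psi_j$ for all $j$. Define $W_j\subset\bbA^{14}$, with coordinates $(z,\sigma,y,y')$ where $y$ and $y'$ are $6$-tuples, by
\[
y_i'^2-\sigma y_i'=ty_i^2\quad(1\le i\le6),\qquad\sigma^kz=\sigma^k\psi_j(y/\sigma).
\]
The generic fiber of $W_j$ is finite over a hypersurface in $(z,\sigma,y)$-space, and has dimension $7$. The $\cO$-points of $W_j$ are the points $(z,0,0,0)$ of the \emph{axis}, together with the points
\[
(\psi_j(u),\sigma,\sigma u,\sigma u'),
\]
where $\sigma\in\cO\setminus\{0\}$ and each $(u_i,u_i')$ lies on the conic.

Let $V_\alpha$ be the union of $n_j=q^{14(j+1)}$ copies of $W_j$ for $j=0,\dots,J$, glued along the axis. That is, all copies share the coordinate $z$, each copy has its own block of $13$ further coordinates, and the product of two coordinates from different blocks is required to vanish. This defines a scheme over $\bbF_q[t][A]$, and (1) holds.

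Consider a node $B$ of $\Tr(V_\alpha)$ of depth $\lambda$. If $B$ does not meet the axis, then it meets only one of the copies, so it has at most $q^{14}$ children.

If $B$ meets the axis, then exactly $q$ of its children do. Each other child meets exactly one copy. Let $c_j(B)<q^{14}$ be the number of those other children which meet a given copy of $W_j$. Then $c_j(B)>0$ if and only if the projection of $B$ to the axis meets $E_j$; for the ``if'' part, take $\sigma=t^\lambda$. In particular $c_0(B)>0$. So the number of children of $B$ is
\[
q+\sum_{j=0}^Jc_j(B)\,q^{14(j+1)}>q^{14},
\]
and its digits in base $q^{14}$ determine all $c_j(B)$.

Hence an isomorphism $\Tr(V_\alpha)\to\Tr(V_\beta)$ preserves the nodes meeting the axis and the numbers $c_j(B)$. It therefore induces an isometry of $\cO$ which maps each of the closed sets in $\mathcal C_\alpha$ onto its counterpart in $\mathcal C_\beta$. Proposition~\ref{prop:rigid} gives (2).

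For $\alpha=\beta$, the same proposition shows that the subsets $F^n(\cO)$ of the axis are invariant under all automorphisms of $\Tr(V_\alpha)$. Each of them is nowhere dense in the previous one. So (3) follows from Lemma~\ref{lem:chain}.
\end{proof}

\begin{rem}
The same phenomenon occurs for definable subsets of the line. Let $V_\alpha\subset\bbA^n$, let $Q'\ge n$ be a power of $p$, and let $X_\alpha\subset\cO$ be the image of $V_\alpha(\cO)$ under $y\mapsto\sum_{i=1}^nt^{i-1}y_i^{Q'}$. The nodes of $\Tr(X_\alpha)$ whose depth is divisible by $Q'$ form a copy of $\Tr(V_\alpha)$. So the existentially definable sets $X_\alpha\subset K$ have pairwise non-isomorphic trees. As there are only countably many trees of finite rank, ``semi-algebraic'' cannot be replaced by ``definable'' in Theorem~\ref{thm:main}.
\end{rem}

\section{Possible generalizations}

\subsection{Surfaces}

The least dimension of a variety over $\bbF_q[[t]]$ whose tree does not have finite rank lies between $2$ and $7$. We do not know its value. The proof of Theorem~\ref{thm:main} uses division with remainder in one variable, so surfaces would need a substitute for Lemma~\ref{lem:euclid}.

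\subsection{Poincar\'e series}

Theorem~\ref{thm:wild} does not decide whether Serre's series is rational in all dimensions. It does show that rationality over $\bbF_q((t))$ cannot come from a description of the whole tree by finite data.

\subsection{A converse}

Over $\bbQ_p$, every tree of level $d$ without leaves comes from a definable set \cite[Theorem~1.2]{H1}. We have no analogous converse to Theorem~\ref{thm:main}, and the trees of curves form only a part of the class of trees of finite rank. It would be interesting to know which branching functions $b$ occur for curves.

\end{document}
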